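# Exact non-Bloch band theory at finite size

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bruijn and Hiltunen showed that a banded non-Hermitian Toeplitz matrix with real open limit and separated roots can be symmetrised, up to an eigenvalue error $O(n^{-K-1})$ for any fixed $K$, by reparametrising its generalised Brillouin zone. We remove the error. For all large $n$ there is an analytic reparametrisation for which the two matrices are exactly similar. This also holds for non-banded analytic symbols, and the symmetrised matrix is unique in a natural class. The main tool is a stability theorem for the inverse eigenvalue problem for Toeplitz matrices with monotone symbol. We also show that the reparametrisation must depend on $n$ unless the zone is a circle, and that neither "large $n$" nor root separation can be dropped.

## 1. Introduction

For $f(z)=\sum a_kz^k$ let $T_n(f)=(a_{j-k})_{j,k=0}^{n-1}$. A $2\pi$-periodic function of $\theta$ is identified with its Fourier series in $z=e^{i\theta}$. If $T$ has real spectrum, $E(T)=(E_1(T),\dots,E_n(T))$ lists its eigenvalues in decreasing order. We write $S_s=\{|\operatorname{Im}\theta|<s\}$, and $\|\cdot\|_s$ for the supremum norm on $S_s$. Functions on strips are analytic and $2\pi$-periodic, apart from maps of the form $\mathrm{id}+{}$periodic. "Real" means real on $\mathbb R$.

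Let $f=\sum_{k=-p}^{p'}a_kz^k$ have real coefficients, with $p,p'\ge1$ and $a_{-p}a_{p'}\neq0$. Order the roots $z_j(\mu)$ of $f(z)=\mu$ by increasing modulus. The spectra of $T_n(f)$ converge to the *open limit*
$$\Lambda(f)=\{\mu:|z_p(\mu)|=|z_{p+1}(\mu)|\},$$
a nonempty compact connected set [8, 11]. Call $f$ *separated* if $|z_{p-1}|<|z_p|$ and $|z_{p+1}|<|z_{p+2}|$ on $\Lambda(f)$, omitting inequalities that involve a nonexistent root. As $\mu$ runs over $\Lambda(f)$, the two central roots trace the *generalised Brillouin zone* (GBZ).

### Previous results

The best result known to us is due to de Bruijn and Hiltunen [1], building on [2] and on the eigenvalue asymptotics of [5, 6]. They assume that $p=p'$, that $f$ is separated, and that $\Lambda(f)\subset\mathbb R$. The GBZ is then an analytic curve $\zeta(\alpha)=r(\alpha)e^{i\alpha}$, with real band function $\lambda=f\circ\zeta$. For each fixed $K$, their Theorem 3.9 constructs by iteration a profile $\varepsilon^{(K)}$, depending on $n$, such that
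$$\max_j\big|E_j(T_n(f))-E_j\big(T_n(\lambda\circ(\mathrm{id}+\varepsilon^{(K)}/n))\big)\big|\le C_Kn^{-K-1}\qquad(n\ge n_K).\tag{1.1}$$

Landau [7] proved that any $n$ real numbers form the spectrum of some real symmetric Toeplitz matrix. His degree argument does not locate that matrix, so it does not relate it to the GBZ.

### New results

**Definition.** Let $f=\sum a_kz^k$ have real coefficients and converge in an open annulus. We call $f$ *admissible* if there is an even, $2\pi$-periodic, real-analytic $r>0$ such that, for every real $\alpha$:

- the point $\zeta(\alpha)=r(\alpha)e^{i\alpha}$ lies in the annulus, and $\lambda(\alpha):=f(\zeta(\alpha))$ is real;
- the function
$$b_\alpha(z)=\frac{f(r(\alpha)z)-\lambda(\alpha)}{z+z^{-1}-2\cos\alpha}$$
is analytic and zero-free on $|z|=1$, with winding number zero.

Every separated $f$ with real open limit is admissible (Lemma 3.1), so all symbols treated in [1] are included. The function $\lambda$ is strictly monotone on $[0,\pi]$. Replacing $f$ by $-f$ if necessary, we assume that it decreases.

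**Theorem 1.** *Let $f$ be admissible. There are $s,c,C,n_0>0$ such that for each $n\ge n_0$ there is a real odd function $\varepsilon_n$, with $\|\varepsilon_n\|_s\le C$, having the following properties.*

*(a) The map $\chi_n=\mathrm{id}+\varepsilon_n/n$ is an analytic diffeomorphism of the circle, and $T_n(f)$ is similar to the real symmetric matrix $T_n(g_n)$, where $g_n=f\circ\zeta\circ\chi_n$.*

*(b) For $1\le K\le cn$, the iterates of [1] satisfy*
$$\|\varepsilon_n-\varepsilon^{(K)}\|_s\le C(CK/n)^K+Ce^{-cn}.$$

*(c) Given $s_0,M>0$, the following holds for all sufficiently large $n$. If $h$ is real, even and nonincreasing on $[0,\pi]$, with $\|h\|_{s_0}\le M$, and $T_n(h)$ is similar to $T_n(f)$, then $T_n(h)=T_n(g_n)$.*

Part (a) replaces the right side of (1.1) by zero, and (b) recovers (1.1). The passage from approximate to exact equality rests on the next theorem, which holds for every size. Let $\mathcal T_n$ be the $n$-dimensional space of real symmetric Toeplitz matrices. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|$ for the Euclidean norm.

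**Theorem 2.** *Let $n\ge2$. Let $g$ be bounded, real and even, and nonincreasing and nonconstant on $(0,\pi)$. Put $T=T_n(g)$. There is $\delta>0$ such that all matrices in $\mathcal B=\{T'\in\mathcal T_n:\|T'-T\|\le\delta/8\}$ have simple spectrum,*
$$\|T_1-T_2\|_F\le\frac{8\|T\|}{\delta}\,|E(T_1)-E(T_2)|\qquad(T_1,T_2\in\mathcal B),\tag{1.2}$$
*and $E(\mathcal B)$ contains the open ball of radius $\delta^2/(64\|T\|)$ about $E(T)$. If $g-2\kappa\cos\theta$ is nonincreasing on $(0,\pi)$ for some $\kappa>0$, one may take $\delta=4\kappa/(n+1)^2$.*

Simplicity of the spectrum for monotone symbols is due to Trench [10]. What is new here is the local invertibility of $E$, with polynomial bounds.

The last two theorems show that Theorem 1 is sharp.

**Theorem 3.** *Let $f$ be admissible. If $r$ is constant, then $T_n(f)$ is diagonally similar to $T_n(\lambda)$ for all $n$. Otherwise there is $c_f>0$ such that every real $h\in L^\infty$ independent of $n$ satisfies*
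$$\liminf_{n\to\infty}\sum_j|E_j(T_n(f))-E_j(T_n(h))|\ge c_f.$$

Theorem 3.4 of [1] gives a lower bound for the single choice $h=\lambda$, without characterising the curves for which it is positive.

**Theorem 4.** *There is a real Laurent polynomial $f_1$ with real open limit such that $T_n(f_1)$ has non-real eigenvalues for all large $n$ divisible by $3$. It is a limit of separated Laurent polynomials with real open limit and the same $p,p'$. Hence separation cannot be dropped, and $n_0$ in Theorem 1 cannot be bounded in terms of the bandwidth.*

Shapiro and Štampach [9, Theorem 1] asserted that a real open limit forces every $T_n(f)$ to have real spectrum, and later withdrew the proof. Theorem 4 disproves this assertion. According to [1], counterexamples to the related Jordan-curve criterion of [9] have been announced; we have not seen them.

## 2. Proof of Theorem 2

The key step is a positive-commutator argument in the spirit of Putnam and Mourre. Let $P$ be the Frobenius-orthogonal projection of the real $n\times n$ matrices onto the Toeplitz matrices. Thus $PX=0$ means that every diagonal of $X$ sums to zero.

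**Lemma 2.1.** *There is $\delta>0$, which may be chosen as stated in Theorem 2, such that $\|TX-XT\|_F\ge\delta\|X\|_F$ whenever $PX=0$.*

*Proof.* Identify $X$ with the polynomial $\sum X_{jk}z^jw^k$, where $z=e^{i\theta}$ and $w=e^{i\phi}$. The Frobenius product becomes the $L^2$ product for normalised measure on the torus. Since $g$ is even, every $n\times n$ matrix $W$ satisfies
$$\langle TX-XT,W\rangle=\iint(g(\theta)-g(\phi))\,X\,\overline W .$$

Suppose $PX=0$ and $X\ne0$. Taking partial sums along diagonals gives $X=(1-zw)Y$, where $Y\neq0$ has degree at most $n-2$ in each variable. Then $W=(z-w)Y$ is again an $n\times n$ matrix. Since $(1-zw)\overline{(z-w)}=2\cos\theta-2\cos\phi$,
$$\langle TX-XT,W\rangle=\iint(g(\theta)-g(\phi))(2\cos\theta-2\cos\phi)\,|Y|^2.\tag{2.1}$$
By monotonicity the integrand is nonnegative, and it is positive on a set of positive measure. So $X\mapsto TX-XT$ is injective on $\ker P$, and some $\delta>0$ exists.

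If $g-2\kappa\cos\theta$ is nonincreasing, then (2.1) is at least
$$\kappa\|(1-zw)(z-w)Y\|_{L^2}^2=\kappa\,\|(z-w)X\|_{L^2}\,\|(1-zw)W\|_{L^2}.$$
Multiplication by $z-w$ takes first differences along antidiagonals, and multiplication by $1-zw$ does so along diagonals. These sequences have length at most $n$ and are padded with zeros. The least eigenvalue of $T_n(2-2\cos\theta)$ is $4\sin^2\frac{\pi}{2n+2}\ge4/(n+1)^2$. Hence (2.1) is at least $4\kappa(n+1)^{-2}\|X\|_F\|W\|_F$. Now apply the Cauchy–Schwarz inequality. ∎

Fix $T_1,T_2\in\mathcal B$ and put $\mathcal LX=T_1X-XT_2$. By the lemma, $\mathcal L$ is bounded below by $3\delta/4$ on $\ker P$. Its norm is at most $2\|T\|+\delta/4$, and the lemma also gives $\delta\le2\|T\|$. Splitting $X=(X-PX)+PX$, we obtain for every $X$
$$\tfrac34\delta\|X\|_F\le\|\mathcal LX\|_F+4\|T\|\,\|PX\|_F.\tag{2.2}$$

*Simplicity.* Take $T_1=T_2$, with eigenvalue multiplicities $m_i$. The symmetric matrices commuting with $T_1$ form a space of dimension $\sum m_i(m_i+1)/2$. By (2.2), $P$ maps this space injectively into $\mathcal T_n$. Therefore all $m_i$ equal $1$.

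Let $J$ be the matrix that reverses the coordinates. It commutes with every element of $\mathcal T_n$, so the $j$-th eigenvector satisfies $Jv=\pm v$. For each $j$ the sign is constant on the connected set $\mathcal B$.

*The inequality.* Let $u_j$ and $v_j$ be unit eigenvectors of $T_1$ and $T_2$, and put $e=E(T_1)-E(T_2)$. For $x\in\mathbb R^n$ set $X=\sum x_ju_jv_j^{\top}$. Then $\|X\|_F=|x|$. Also $JXJ=X$, so $PX\in\mathcal T_n$.

We have $\mathcal LX=\sum x_je_ju_jv_j^\top$, and $|e_j|\le\delta/4$ by Weyl's inequality. So (2.2) gives
$$|x|\le8\|T\|\delta^{-1}\|PX\|_F.$$
In particular $x\mapsto PX$ is a bijection from $\mathbb R^n$ onto $\mathcal T_n$. Choose $x$ with $PX=D:=T_1-T_2$. Then
$$\|D\|_F^2=\langle D,X\rangle=\sum_jx_je_j\,u_j^\top v_j\le|x||e|\le8\|T\|\delta^{-1}\|D\|_F|e|,$$
which is (1.2).

*The image.* On the interior of $\mathcal B$ the map $E$ is smooth, and by (1.2) its differential is invertible. Hence it is open there. Let $U$ be the open ball in the statement. By (1.2), $E(\partial\mathcal B)$ misses $U$. So $U\cap E(\mathcal B)$ is nonempty, open and closed in $U$, and therefore equals $U$. ∎

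## 3. Admissible symbols and their eigenvalues

For $p=p'$, the next lemma is essentially Theorem 2.6 of [1].

**Lemma 3.1.** *A separated real Laurent polynomial with real open limit is admissible.*

*Proof.* Near the interval $\Lambda=\Lambda(f)$, the functions $\Sigma=z_p+z_{p+1}$ and $\Pi=z_pz_{p+1}$ of $\mu$ are analytic and real. Put $Q=\Sigma^2/(4\Pi)$. In this neighbourhood $\Lambda=Q^{-1}([0,1])$, so $Q$ is nonconstant.

Let $Q-Q(\mu_0)$ vanish to order $k$ at $\mu_0\in\Lambda$. The number of arcs of $\Lambda$ leaving $\mu_0$ is $2k$ if $0<Q(\mu_0)<1$, and $k$ otherwise. It is at most two. There are three cases.

- If $0<Q(\mu_0)<1$, then $k=1$.
- If $Q(\mu_0)=0$, then $k$ is even, so $k=2$.
- If $Q(\mu_0)=1$, the central root is exactly double. Then $(z_p-z_{p+1})^2=4\Pi(Q-1)$ has a simple zero, so $k=1$.

Thus $\Lambda$ is a nondegenerate interval whose endpoints are the points where $Q=1$. At these points $\Pi>0$, and hence $\Pi>0$ on $\Lambda$. In all three cases $x=\Sigma/(2\sqrt\Pi)$ has nonzero derivative, so $x$ maps $\Lambda$ bianalytically onto $[-1,1]$.

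Put $\lambda(\alpha)=x^{-1}(\cos\alpha)$ and $r=\sqrt{\Pi\circ\lambda}$. The central roots are $re^{\pm i\alpha}$. The function $b_\alpha$ is $z^{1-p}$ times a polynomial with $p-1$ zeros inside the unit circle and none on it. ∎

Now let $f$ be admissible. Its coefficients are real, so $\lambda$ is even. The numerator of $b_\alpha$ therefore vanishes on both curves $z=e^{\pm i\alpha}$, also for complex $\alpha$ near $\mathbb R$. Hence $b_\alpha(z)$ is jointly analytic. Differentiation gives
$$\lambda'(\alpha)=-2\sin\alpha\;b_\alpha(e^{i\alpha})\,\big(1-ir'(\alpha)/r(\alpha)\big).$$
So the analytic function $\lambda'/\sin$ has no real zeros. With our normalisation it is negative. It follows that $b_0(1)>0$, and by continuity $b_\alpha(1)>0$ for all real $\alpha$.

Consequently $\log b_\alpha(e^{i\theta})=\sum c_k(\alpha)e^{ik\theta}$ is analytic and bounded on $S_\gamma\times S_\gamma$ for some $\gamma>0$. The $c_k$ are real and even, with $\|c_k\|_\gamma\le Me^{-\gamma|k|}$ for some $M$. Define
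$$\eta_f(\alpha)=\sum_{k\in\mathbb Z}c_k(\alpha)\sin|k|\alpha,\qquad\Psi_f=\mathrm{id}+\eta_f.\tag{3.1}$$
Then $\eta_f$ is real, odd and analytic on $S_\gamma$. The function $\Psi_f$ is the reduced phase of [1].

We need a quantisation rule with an exponentially small error that is uniform in the symbol. The proof combines the method of [5] with Baxter's inequality [4].

**Proposition 3.2.** *There are $C,c,n_0$, depending only on $M$ and $\gamma$, such that for $n\ge n_0$ the eigenvalues of $T_n(f)$ are $\lambda(\alpha_j)$, where $0<\alpha_1<\dots<\alpha_n<\pi$ and*
$$|n\alpha_j+\Psi_f(\alpha_j)-\pi j|\le Ce^{-cn}.\tag{3.2}$$

*Proof.* Put $b_\pm=\exp\sum_{\pm k>0}c_kz^k$ and $b=b_+b_-=e^{-c_0}b_\alpha$. The coefficients of $b_\pm$ and $1/b_\pm$ decay exponentially, uniformly in real $\alpha$. Let $N=n+1$, let $P_N$ project onto the frequencies $0,\dots,N$, and let $\|\cdot\|_W$ be the $\ell^1$ norm of the coefficients.

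For a polynomial $u$ of degree at most $N$, write $bu=x+v+y$. Here $v=P_N(bu)$, the frequencies of $x$ are negative, and those of $y$ exceed $N$. Since $b_+u$ has no negative frequencies, $-x/b_-$ is the negative-frequency part of $(v+y)/b_-$. Therefore
$$\|x\|_W\le C\|v\|_W+Ce^{-cN}\|y\|_W.$$
Since $b_-u$ has no frequency above $N$, the same bound holds with $x$ and $y$ exchanged. For large $N$ we conclude that $\|u\|_W\le C\|P_N(bu)\|_W$.

Thus there are unique real polynomials $U,V$ of degree at most $N$, continuous in $\alpha$, with $P_N(bU)=1$ and $P_N(bV)=z^N$. The functions $1/b_+$ and $z^N/b_-$ satisfy the same two equations, and differ from their projections by $O(e^{-cN})$. So
$$U=1/b_++O(e^{-cN}),\qquad V=z^N/b_-+O(e^{-cN}).$$
Hence $(V/U)(e^{i\alpha})$ has a continuous argument of the form $N\alpha+\eta_f(\alpha)+O(e^{-cN})$. As $\eta_f(0)=\eta_f(\pi)=0$, this argument takes the values $\pi,\dots,n\pi$ at points $0<\alpha_1<\dots<\alpha_n<\pi$.

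At $\alpha=\alpha_j$ the number $\tau=(V/U)(e^{i\alpha})$ is real. The nonzero real polynomial $V-\tau U$ then vanishes at $e^{\pm i\alpha}$, so it equals $z(z+z^{-1}-2\cos\alpha)u$ with $\deg u\le n-1$. The coefficients $1,\dots,n$ of $b(V-\tau U)$ vanish. This says that $u$ lies in the kernel of $T_n(f(r(\alpha)\,\cdot))-\lambda(\alpha)$.

That matrix is diagonally similar to $T_n(f)-\lambda(\alpha)$. We have found $n$ distinct eigenvalues of $T_n(f)$, hence all of them. ∎

## 4. An exponentially accurate reparametrisation

We run the iteration of [1] for a number of steps proportional to $n$. This is the optimal-truncation device of Nekhoroshev and Neishtadt.

An even function on $S_s$ can be written $h(\theta)=\check h(2\cos\theta)$, with $\check h$ analytic on the convex elliptical region $2\cos S_s$. Let $[h]_s$ be the supremum of $|\check h'|$ on that region.

Fix $\sigma,\kappa>0$ so small that $\lambda$, $\eta_f$ and their first derivatives are bounded on $S_{5\sigma}$, and $\operatorname{Re}\check\lambda'\ge2\kappa$ on $2\cos S_{5\sigma}$. Since $\check h'=-h'/(2\sin\theta)$, Cauchy's estimate and the maximum principle give
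$$[h]_{s'}\le\frac{\|h\|_s}{2(s-s')\sinh\sigma}\qquad(\sigma\le s'<s).\tag{4.1}$$
For $\sigma\le s\le4\sigma$, let $\mathcal U_s$ be the set of real even $h$ on $S_s$ with $[h-\lambda]_s\le\kappa$.

**Lemma 4.1.** *Every $h\in\mathcal U_s$ is admissible with $r=1$, and Proposition 3.2 holds uniformly on $\mathcal U_s$. For $h,\tilde h\in\mathcal U_s$,*
$$\|\eta_h\|_s\le C,\qquad\|\eta_h-\eta_{\tilde h}\|_s\le C[h-\tilde h]_s,$$
*with $C$ independent of $s$.*

*Proof.* The function
$$b_\alpha(e^{i\theta})=\frac{h(\theta)-h(\alpha)}{2\cos\theta-2\cos\alpha}$$
is the mean of $\check h'$ over a segment. On $S_s^2$ it is therefore uniformly bounded, with real part at least $\kappa$. Its logarithm $\ell_h(\theta,\alpha)$ is uniformly bounded, which proves the first sentence. Moreover $|\ell_h-\ell_{\tilde h}|\le[h-\tilde h]_s/\kappa$.

Let $\ell=\sum c_k(\alpha)e^{ik\theta}$ be $\ell_h$ or $\ell_h-\ell_{\tilde h}$. Then $c_k=c_{-k}$ and $|c_k|\le e^{-s|k|}\sup|\ell|$. On $S_s$ we have
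$$i\sum_kc_k(\alpha)\sin|k|\alpha=\sum_kc_k(\alpha)e^{i|k|\alpha}-\ell(\alpha,\alpha).$$
For $\operatorname{Im}\alpha\ge0$ the right side has modulus at most $(1+\sum_k e^{-\sigma|k|})\sup|\ell|$. Oddness gives the same bound on the lower half of the strip. ∎

For real odd $u$ put $h_u=\lambda\circ(\mathrm{id}+u/n)$ and
$$\mathcal F[u]=\Psi_{h_u}-\Psi_f\circ(\mathrm{id}+u/n)=\eta_{h_u}-\eta_f\circ(\mathrm{id}+u/n)-u/n.$$
This function is again real and odd. The iterates of [1] are $\varepsilon^{(K)}=\mathcal F^K[0]$. Put $R=1+\|\eta_\lambda-\eta_f\|_{4\sigma}$.

**Lemma 4.2.** *There is $L$ such that the following holds for large $n$. Suppose $\sigma\le s'<s\le4\sigma$, $s-s'\ge L/n$ and $\|u\|_s,\|v\|_s\le R$. Then $h_u\in\mathcal U_{s'}$, $\|\mathcal F[u]\|_{s'}\le R$, and*
$$\|\mathcal F[u]-\mathcal F[v]\|_{s'}\le\frac{L}{2n(s-s')}\|u-v\|_s.$$

*Proof.* For $n>R/\sigma$ we have $\|h_u-h_v\|_s\le C\|u-v\|_s/n$. By (4.1),
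$$[h_u-h_v]_{s'}\le\frac{C_1\|u-v\|_s}{n(s-s')}.$$
Taking $v=0$ shows that $h_u\in\mathcal U_{s'}$ if $L\ge C_1R/\kappa$. Lemma 4.1 and the bound on $\eta_f'$ then give
$$\|\mathcal F[u]-\mathcal F[v]\|_{s'}\le\frac{C_2\|u-v\|_s}{n(s-s')},$$
with $C_2$ independent of $L$. Taking $v=0$ again gives $\|\mathcal F[u]\|_{s'}\le R-1+C_2R/L$. Choose $L=\max(C_1R/\kappa,\,2C_2R)$. ∎

Let $K_n=\lfloor\sigma n/L\rfloor-1$. Shrinking the strip from $4\sigma$ in steps of $L/n$ gives $\|\varepsilon^{(K)}\|_{3\sigma}\le R$ for $K\le K_n+1$. Next write
$$\varepsilon^{(K')}-\varepsilon^{(K)}=\mathcal F^K[\varepsilon^{(K'-K)}]-\mathcal F^K[0],$$
and shrink from $3\sigma$ to $2\sigma$ in $K$ equal steps. This yields
$$\|\varepsilon^{(K')}-\varepsilon^{(K)}\|_{2\sigma}\le R\Big(\frac{LK}{2\sigma n}\Big)^K\qquad(1\le K\le K'\le K_n+1).\tag{4.2}$$

Set $u=\varepsilon^{(K_n)}$, $\chi=\mathrm{id}+u/n$ and $h=\lambda\circ\chi\in\mathcal U_{2\sigma}$. By (4.2), $\|u-\mathcal F[u]\|_{2\sigma}\le R2^{-K_n}$. By Proposition 3.2, the eigenvalues of $T_n(h)$ are $h(\beta_j)=\lambda(\chi(\beta_j))$, and
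$$n\chi(\beta_j)+\Psi_f(\chi(\beta_j))=n\beta_j+\Psi_h(\beta_j)+(u-\mathcal F[u])(\beta_j)=\pi j+O(e^{-cn}).$$
For large $n$ the function $n\alpha+\Psi_f(\alpha)$ has derivative at least $1$. Comparison with (3.2) gives $\chi(\beta_j)=\alpha_j+O(e^{-cn})$. After decreasing $c$,
$$|E(T_n(h))-E(T_n(f))|\le Ce^{-cn}.\tag{4.3}$$

## 5. Proof of Theorem 1

### Parts (a) and (b)

Keep $u,\chi,h$ as above. Since $\check h'\ge\kappa$ on $[-2,2]$, Theorem 2 applies to $T_n(h)$ with $\delta=4\kappa/(n+1)^2$. The ball of attainable spectra has radius at least $cn^{-4}$. By (4.3) it contains $E(T_n(f))$ for large $n$. So there is $D\in\mathcal T_n$ with
$$E(T_n(h)+D)=E(T_n(f)),\qquad\|D\|_F\le Ce^{-c_1n},$$
for some fixed $c_1>0$. It remains to realise $D$ by a change of parametrisation.

Write $D=T_n(d)$, with $d$ a real cosine polynomial of degree less than $n$. Adding multiples of $\cos n\theta$ and $\cos(n+1)\theta$ does not change $T_n(d)$. We add such multiples so that $d(0)=d(\pi)=0$; their coefficients are $O(ne^{-c_1n})$.

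Put $s=\min(\sigma,c_1/4)$. As $d$ has degree at most $n+1$, we get $\|d\|_{2s}\le Ce^{-c_1n/3}$. Being even and periodic, $d$ vanishes to second order at $0$ and $\pi$. Hence $d/\sin^2\theta$ is analytic, and by the maximum principle it is $O(e^{-c_1n/3})$ on $S_{2s}$.

We seek $\chi_n=\chi+v\sin\theta$ with $v$ real and even. By Taylor's formula, the equation $\lambda\circ\chi_n=h+d$ is equivalent to
$$a\,v+v^2\int_0^1(1-t)\,\lambda''(\chi+tv\sin\theta)\,dt=\frac d{\sin^2\theta},\tag{5.1}$$
where
$$a=\frac{\lambda'\circ\chi}{\sin\theta}=-\frac{2\check h'(2\cos\theta)}{\chi'}.$$
On $S_{2\sigma}$ we have $\chi'=1+O(1/n)$, so $a$ is analytic and even with $|a|\ge\kappa$. Divide (5.1) by $a$ and apply the contraction principle in a small fixed ball of real even functions on $S_{2s}$. For large $n$ this gives a solution with $\|v\|_{2s}\le Ce^{-c_1n/3}$.

Put $\varepsilon_n=u+nv\sin\theta$. This function is real, odd and uniformly bounded on $S_s$. By Cauchy's estimate $\chi_n'=1+O(1/n)$ on $\mathbb R$, so $\chi_n$ is a diffeomorphism of the circle. The matrices $T_n(g_n)=T_n(h)+D$ and $T_n(f)$ have the same $n$ distinct eigenvalues, so they are similar. This proves (a). Part (b) follows from (4.2) with $K'=K_n$.

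### Part (c)

Suppose that counterexamples $h_n$ exist for infinitely many $n$. Keeping $g_n$ fixed, decrease $\sigma$ so that $5\sigma\le\min(s,s_0)$. Lemma 4.1 and (4.1) remain valid.

Along a subsequence, $h_n\to h_\infty$ uniformly on $S_{4\sigma}$. Also $g_n\to\lambda$ there. By Weyl's inequality and Szegő's distribution theorem, $h_\infty$ and $\lambda$ are equimeasurable. Both are even and nonincreasing on $[0,\pi]$, so they are equal. Hence $h_n,g_n\in\mathcal U_{3\sigma}$ for large $n$.

For $g\in\{h_n,g_n\}$, the map $\omega_g=\mathrm{id}+\eta_g/(n+1)$ is $O(1/n)$-close to the identity on $S_{3\sigma}$. It therefore has an analytic inverse on $S_{5\sigma/2}$, and $G_g=g\circ\omega_g^{-1}$ is even and uniformly bounded there. By (3.2),
$$E_j(T_n(g))=G_g\Big(\frac{\pi j}{n+1}\Big)+O(e^{-cn}).$$

So $G=G_{h_n}-G_{g_n}$ is exponentially small at these $n$ grid points. For any fixed $k$, Lagrange interpolation at the $k$ nearest grid points gives $G=O(n^{-k})$ on $[0,\pi]$, hence on $\mathbb R$. With $k=30$, the three-lines theorem gives $\|G\|_{9\sigma/4}=O(n^{-3})$.

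Now write
$$h_n-g_n=G\circ\omega_{h_n}+\big(G_{g_n}\circ\omega_{h_n}-G_{g_n}\circ\omega_{g_n}\big).$$
Lemma 4.1 and (4.1) give
$$\|h_n-g_n\|_{t'}\le Cn^{-3}+\frac{C}{n(t-t')}\|h_n-g_n\|_t\qquad(\sigma\le t'<t\le2\sigma).$$
Three applications with $t-t'=\sigma/3$ yield $\|T_n(h_n)-T_n(g_n)\|=O(n^{-3})$. By Theorem 2, $E$ is injective on a ball of radius $cn^{-2}$ about $T_n(g_n)$. Thus $T_n(h_n)=T_n(g_n)$ for large $n$, a contradiction. ∎

## 6. Proof of Theorem 3

If $r$ is constant, then $T_n(\lambda)=(a_{j-k}r^{j-k})$, which proves the first claim.

Suppose $r$ is not constant. Add the same constant to $f$ and $h$ so that $\lambda$ has range $[-B,B]$. Let $d_n$ be the sum in the theorem. We may assume $\liminf d_n<\infty$. By Szegő's theorem and (3.2), $h$ is then equimeasurable with $\lambda$. So $\lambda$ is the symmetric decreasing rearrangement of $h$, and both spectra lie in $[-B,B]$.

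As in [1], we compare traces of squares. Integrating $f^2\,dz/z$ over the GBZ gives
$$\sum_k a_ka_{-k}=\frac1{2\pi}\int_{-\pi}^\pi\lambda^2\,d\alpha=\sum_k|\hat h_k|^2.$$
Put $I(f)=\sum_{k\ge1}ka_ka_{-k}$, and define $I(h)\in[0,\infty]$ in the same way. Then
$$2Bd_n\ge\operatorname{tr}T_n(f)^2-\operatorname{tr}T_n(h)^2=\sum_k\min(|k|,n)\big(|\hat h_k|^2-a_ka_{-k}\big)\longrightarrow2\big(I(h)-I(f)\big).$$

The rearrangement inequality on the circle [3] states that $\iint h(\theta)h(\phi)K(\theta-\phi)$ does not decrease when $h$ is replaced by its symmetric decreasing rearrangement, if $K$ is symmetric decreasing. For the Poisson kernel it gives
$$\sum\rho^{|k|}|\hat h_k|^2\le\sum\rho^{|k|}|\hat\lambda_k|^2\qquad(0<\rho<1).$$
The two sides agree at $\rho=1$. Subtracting from that common value, dividing by $1-\rho$ and letting $\rho\uparrow1$ gives $I(h)\ge I(\lambda)$. It remains to prove $I(\lambda)>I(f)$.

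Let $f_+=\sum_{k\ge0}a_kz^k$. Integration by parts along the GBZ gives
$$I(f)=\frac1{2\pi i}\oint f\,df_+=\frac1\pi\int_0^\pi\operatorname{Im}f_+(\zeta(\alpha))\,|\lambda'(\alpha)|\,d\alpha.$$
Inside the GBZ, $f_+$ is the Cauchy integral of $f$. Another integration by parts gives
$$\operatorname{Im}f_+(z)=\frac1{2\pi}\int_0^\pi\log\left|\frac{z-\overline{\zeta(\beta)}}{z-\zeta(\beta)}\right||\lambda'(\beta)|\,d\beta,$$
and this extends to the curve by continuity. Therefore
$$I(f)=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^\pi\log\left(1+\frac{\sin\alpha\sin\beta}{\sin^2\frac{\alpha-\beta}2+\frac{(r(\alpha)-r(\beta))^2}{4r(\alpha)r(\beta)}}\right)|\lambda'(\alpha)\lambda'(\beta)|\,d\alpha\,d\beta.$$
The same formula with $r\equiv1$ gives $I(\lambda)$, which is strictly larger. Take $c_f=(I(\lambda)-I(f))/B$. ∎

## 7. Proof of Theorem 4

The notation in this section is local. Put
$$q(z)=(1-z^3)\Big(1-\frac{z(1-z^3)}4\Big),\qquad w(z)=13340-1333z+200z^2,$$
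$$m(z)=\frac{1-z}{1-z/t},\qquad f_t=\frac{w\,q^\nu}{z\,m^2},\qquad F=\frac1{f_t}.$$
Here $\nu$ is a large fixed integer and $t\le1$ is close to $1$. Each $f_t$ is a Laurent polynomial with $p=1$ and $p'=7\nu+1$. Write $z=\rho e^{i\theta}$. Constants in Steps 1–3 do not depend on $\nu$ or $t$.

**Step 1: elementary bounds.** For $\rho\le1$,
$$|q(z)|\ge q(\rho),\qquad\operatorname{Re}w(z)\ge w(\rho)+533\rho(1-\cos\theta).\tag{7.1}$$
For the first bound put $x=|1-z^3|\in[1-\rho^3,2]$. Then $|q|\ge x(1-\rho x/4)$, which increases in $x$ on $[0,2]$. The second bound uses $1-\cos2\theta\le4(1-\cos\theta)$. The only zeros of $wq$ in the closed unit disc are the cube roots of unity.

Let $\rho\le t$, $0\le\theta\le\pi$ and $z\neq t$. Then $\operatorname{Im}w\le0$. The formula $m=t+(1-t)/(1-z/t)$ shows that $\operatorname{Re}m\ge t$, that $\operatorname{Im}m\ge0$, and that $|m|$ is nonincreasing in $\theta$.

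Let $u=-zq'/q$. For $0\le\rho<1$ put $v=1-(\rho-\rho^4)/4\in[\frac34,1]$. Then
$$u'(\rho)=\frac{9\rho^2}{(1-\rho^3)^2}+\frac{1-16\rho^3}{4v}+\frac{\rho(1-4\rho^3)^2}{16v^2}\ge\frac14.$$
Moreover $u-1/(1-z)$ is analytic at $1$. Hence, for small $\rho_0,\theta_0>0$, we have $\operatorname{Im}u\ge c\operatorname{Im}z$ on the upper half of
$$\mathcal G=\{\rho\le\rho_0\}\cup\{\rho<1,\ |\theta|\le\theta_0\}.$$
We also take $\rho_0$ so small that $-\arg q(\rho_0e^{i\theta})\ge0.9\,u(\rho_0)\sin\theta$ on $[0,\pi]$. This is possible because $-\log q$ and $u$ are both real series of the form $z/4+O(z^2)$.

For large $\nu$ it follows that
$$-\partial_\theta\log|F|=\operatorname{Im}\frac{zF'}F\ge(c\nu-C)\operatorname{Im}z\ge\operatorname{Im}z\tag{7.2}$$
on the upper half of $\mathcal G\cap\{0<\rho\le t\}$, away from $z=t$.

For $\rho_0\le\rho<1$ put $\alpha(\rho)=4/(\nu u(\rho))$. In this range $u(\rho)\asymp(1-\rho)^{-1}$ and $|u'(z)|\le C(1-\rho)^{-2}$. So $u(z)=u(\rho)(1+O(1/\nu))$ for $|\theta|\le\alpha(\rho)$. Integrating in $\theta$,
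$$\nu\log\frac{q(\rho)}{q(z)}=\frac{4i\theta}{\alpha(\rho)}\big(1+O(1/\nu)\big)\qquad(|\theta|\le\alpha(\rho)).\tag{7.3}$$

**Step 2: a region containing a root for every value.** Let
$$\Omega=\{0<\rho<\rho_0,\ 0<\theta<\pi\}\cup\{\rho_0\le\rho<t,\ 0<\theta<\alpha(\rho)\}.$$
Let $\Phi=\log F$ be the branch that is real on $(0,t)$. Then
$$\operatorname{Im}\Phi=\theta+2\arg m-\arg w-\nu\arg q\ge\theta-\nu\arg q.$$
We claim that $\operatorname{Im}\Phi\ge\pi$ on $\partial\Omega\setminus[0,t]$.

- On the negative axis, $\operatorname{Im}\Phi=\pi$.
- On the arc $\rho=\rho_0$, $\alpha(\rho_0)\le\theta\le\pi$, it is at least $\theta+3.6\sin\theta/\alpha(\rho_0)$. This function is concave and is at least $\pi$ at both ends.
- On the curve $\theta=\alpha(\rho)$, it is at least $4-O(1/\nu)$ by (7.3).
- If $t<1$, on the arc $\rho=t$ we have $\theta-2\arg(1-z/t)=\pi$ and $|\arg(1-z)|\le\theta/(1-t)$. By (7.3), $\operatorname{Im}\Phi\ge\pi+(c\nu-2)\theta/(1-t)\ge\pi$.

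Also $|\Phi|\to\infty$ at $0$ and at $t$. So the part of the strip $\{0<\operatorname{Im}<\pi\}$ covered by $\Phi(\Omega)$ is nonempty, open and relatively closed. It is therefore the whole strip. By closure and conjugation, for every $\mu\ne0$ the equation $f_t=\mu$ has a root $z_*\neq t$ in $\overline\Omega$ or its mirror image.

**Step 3: the open limit is real.** Let $z$ be a root of $f_t=\mu\neq0$ of least modulus, and suppose $z\notin\mathcal G$. Then $\rho_0<\rho\le|z_*|$, $|\theta|>\theta_0$, and $|\arg z_*|\le\alpha(|z_*|)$.

The function $H(\rho)=\rho/(w(\rho)q(\rho)^\nu)$ increases on $(0,1)$. By (7.1), (7.3) and the formula for $m$,
$$|F(z)|\le(1-c)\big(1+C(1-t)\big)H(\rho),\qquad|F(z_*)|\ge(1-C/\nu)\,t^2H(|z_*|).$$
For $\nu$ large and $t$ near $1$, this contradicts $F(z)=F(z_*)$.

So all roots of least modulus lie in $\mathcal G$. By (7.2), two distinct ones must be conjugate, a non-real one is simple, and a real one is at most double. Hence there are at most two, counted with multiplicity, and if there are two then $\mu$ is real. Thus $\Lambda(f_t)\subset\mathbb R$.

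If $t<1$ and $\mu=0$, the only root of least modulus is the double root $t$. So $f_t$ is separated for $t<1$.

**Step 4: non-real eigenvalues.** Take $t=1$. The usual recurrence for Hessenberg determinants gives
$$\det(T_n(f_1)-\mu)=(-1)^na_{-1}^{n+1}\,[z^{n+1}]\frac1{f_1-\mu}.$$
The characteristic polynomial is therefore proportional to $\sum_kd_k\mu^k$, where $d_k=[z^{n-k}](wq^\nu)^{-k-1}$.

Put $y=200+20z-z^2$. Modulo $z^3-1$,
$$wy\equiv A:=2673333,\qquad y^2\equiv39960+8001z,$$
$$y^3\equiv7983999+2399400z+120060z^2.$$
At the cube roots of unity, $(wq^\nu)^{-k-1}$ and $(y/A)^{k+1}(1-z^3)^{-\nu(k+1)}$ have the same leading polar terms. For fixed $k$ and $3\mid n$, partial fractions give
$$d_k=C_k\,y_k\,n^{\nu(k+1)-1}+O\big(n^{\nu(k+1)-2}\big).$$
Here $C_k>0$, and $y_k$ is the coefficient of $z^{(-k)\bmod3}$ in $y^{k+1}$ reduced modulo $z^3-1$.

We have $y_0=200$, $y_1=0$ and $y_2=2399400$. So $d_0d_2\sim cn^{4\nu-2}$ with $c>0$, whereas $d_1^2=O(n^{4\nu-4})$. For large $n$ divisible by $3$, the eigenvalues $\mu_j$ therefore satisfy
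$$\sum_j\mu_j^{-2}=\frac{d_1^2-2d_0d_2}{d_0^2}<0.$$
They cannot all be real. For each such $n$, continuity gives the same conclusion for the separated symbols $f_t$ with $t<1$ close enough to $1$. ∎
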